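\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\title{The Nash--Williams Theorem with Forbidden Outdegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The modular Nash--Williams theorem finds a highly connected orientation whose outdegrees lie in prescribed residue classes. We replace the residue classes by arbitrary lists. Suppose that each vertex $v$ of a simple graph of large minimum degree is given a set $F(v)$ of forbidden outdegrees. We prove that these sets can all be avoided if $|F(v)|\le(\frac12-o(1))\deg(v)$. This is the asymptotic form of a conjecture of Akbari, Dalirrooyfard, Ehsani, Ozeki and Sherkati. The best earlier coefficients known to us are $1/3$ in general and $\sqrt2-1$ under a bound on the maximum degree.

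If the graph is $\lambda$-edge-connected and the orientation must be $k$-arc-connected, the optimal coefficient is $\min\{1/2,\,1-2k/\lambda\}$. Thus edge-connectivity $4k$ is exactly what makes directed connectivity asymptotically free. For graphs of subexponential maximum degree we also show that Hakimi's condition governs lists of unequal relative sizes. The proof combines a plank lemma for fractional orientations with a sparse bipartite absorber.
\end{abstract}

\section{Introduction}

A graph has a $k$-arc-connected orientation exactly when it is $2k$-edge-connected, by a theorem of Nash--Williams~\cite{NW}. Jafari~\cite{Jafari} showed that at edge-connectivity $2q+2k-2$ one may also prescribe every outdegree modulo $q$, subject to the obvious condition on their sum. His argument uses the lattice structure of a residue class. We ask what can be achieved when the permitted outdegrees have no structure at all and only their number is known.

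Throughout, $G=(V,E)$ is finite and loopless. It may have parallel edges unless it is called simple. We write $d(v)$ for the degree of $v$ in $G$, and $\delta$ and $\Delta$ for the minimum and maximum degrees. In an orientation $D$, the number of edges leaving a vertex set $S$ is $d_D^+(S)$. The orientation is \emph{$k$-arc-connected} if $d_D^+(S)\ge k$ whenever $\varnothing\ne S\subsetneq V$; for $k=0$ this is no restriction. Given a finite set $F(v)$ of integers for each vertex, we call $D$ \emph{$F$-avoiding} if
\[
 d_D^+(v)\notin F(v)\qquad(v\in V).
\]

\begin{theorem}[Nash--Williams with forbidden outdegrees]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a simple graph, and suppose that either
\begin{enumerate}
\item $k=0$ and $\gamma=1/2$; or
\item $k\ge1$ and $\lambda>2k$ are integers, $G$ is $\lambda$-edge-connected, and $\gamma=\min\{1/2,\,1-2k/\lambda\}$.
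\end{enumerate}
Let $0<\varepsilon<\gamma$. If $\delta\ge C(k+1)^2\varepsilon^{-5}$ and
\[
 |F(v)|\le(\gamma-\varepsilon)\,d(v)\qquad(v\in V),
\]
then $G$ has a $k$-arc-connected $F$-avoiding orientation.
\end{theorem}

There is no restriction on the maximum degree and no compatibility condition on the lists. The coefficient $\gamma$ is optimal for every $k$ and $\lambda$, as Section~\ref{sec:sharp} shows. It rises from zero at Nash--Williams's threshold $\lambda=2k$ to one half at $\lambda=4k$, and then stays constant.

\paragraph{The half-degree conjecture.}
Akbari, Dalirrooyfard, Ehsani, Ozeki and Sherkati~\cite{ADEOS} conjectured that an $F$-avoiding orientation exists whenever $|F(v)|\le(d(v)-1)/2$ at every vertex. They proved this for bipartite graphs, and proved that $|F(v)|\le d(v)/4$ suffices in general. Bradshaw, Chen, Ma, Mohar and Wu~\cite{BCMMW} improved the general condition to $|F(v)|<\lfloor d(v)/3\rfloor$. They reached the coefficient $\sqrt2-1-o(1)$ when $\Delta$ is subexponential in $\delta$. Henderschedt and McDonald~\cite{HM} settled further cases, including a common list in regular graphs of degree five or six. The case $k=0$ of Theorem~\ref{thm:main} gives the conjectured coefficient in all simple graphs.

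\begin{corollary}\label{cor:half}
Let $0<\varepsilon<1/2$ and let $G$ be simple. Suppose that $|F(v)|\le(1/2-\varepsilon)d(v)$ for every $v$, and that $F(v)=\varnothing$ whenever $d(v)<C\varepsilon^{-5}$. Then $G$ has an $F$-avoiding orientation.
\end{corollary}

In a $d$-regular simple graph, for example, any $d/2-O(d^{4/5})$ values may be forbidden at each vertex.

\paragraph{Unequal lists.}
Fix the list sizes $t(v)$. To avoid the lists $\{0,\ldots,t(v)-1\}$ is to find an orientation with $d^+(v)\ge t(v)$. Hakimi's theorem~\cite{Hakimi} allows this precisely when every vertex set $S$ is incident with at least $\sum_{v\in S}t(v)$ edges. The next result says that these initial intervals are asymptotically the hardest lists of their sizes.

\begin{theorem}[Hakimi's condition for arbitrary lists]\label{thm:hakimi}
There is an absolute constant $C'$ with the following property. Let $0<\varepsilon<1$, and let $G$ be a simple graph with $\delta\ge C'\varepsilon^{-4}\log(2\Delta)$. If some orientation $D_0$ satisfies
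\[
 d_{D_0}^+(v)\ge|F(v)|+\varepsilon d(v)\qquad(v\in V),
\]
then $G$ has an $F$-avoiding orientation.
\end{theorem}

\paragraph{An exact bound.}
A \emph{run} of $F(v)$ is a maximal subset of consecutive integers. Let $r(v)$ be the number of runs. When there are few runs, we need neither simplicity nor large degrees.

\begin{theorem}[Lists with few runs]\label{thm:runs}
Let $G$ be a multigraph.
\begin{enumerate}
\item If $|F(v)|+r(v)\le d(v)/2$ for every $v$, or if some orientation has outdegree at least $|F(v)|+r(v)$ at every $v$, then $G$ has an $F$-avoiding orientation.
\item If $G$ is $\lambda$-edge-connected, $\lambda\ge2k\ge2$, and $|F(v)|+r(v)\le(1/2-k/\lambda)d(v)$ for every $v$, then $G$ has a $k$-arc-connected $F$-avoiding orientation.
\end{enumerate}
\end{theorem}

\paragraph{Why one half can be reached.}
Surround each forbidden value by an interval of length one. A plank lemma gives a fractional orientation whose outdegrees miss these intervals, provided their total length is at most half the degree. Each outdegree is then within $1/2$ of a permitted integer. Ordinary rounding may move it to the wrong side. Guarding against this costs one extra unit per run, which for scattered lists is a factor of two. Nor can the errors be left to cancel, since they may all have the same sign.

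We therefore send the errors to a sparse set of \emph{absorbers}. Almost every edge at an absorber is reserved for a path of length two leading to another absorber. Directing such a path either way gives its middle vertex one outgoing edge. The absorbers can thus be treated last, without disturbing any other vertex. We arrange that the paths form a bipartite multigraph on the absorbers, where the polynomial method is exact. The main work is to find such a structure when the degrees of $G$ vary without bound.

\paragraph{Relation to earlier work.}
The plan of finding a fractional orientation near the halfway point and rounding it without losing directed connectivity is that of~\cite{Jafari}. The approximation lemma there comes from Alon, Buci\'c and Davies~\cite{ABD}. In its place we use the sign-maximization argument of Bang~\cite{Bang}, with a rescaling in the spirit of Ball~\cite{Ball}. Our choice of weights imitates the minimization over an orthant in~\cite[Appendix~A]{Jafari}. The rounding lemma is due to Frank~\cite{Frank}, and the bipartite lemma to Akbari et al.~\cite{ADEOS}. The new ingredients are the use of planks for forbidden outdegrees and the absorbing structure of Lemma~\ref{lem:links}.

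\paragraph{What is not proved.}
The exact bound $(d(v)-1)/2$ of the half-degree conjecture is not obtained here, and Theorems~\ref{thm:main} and~\ref{thm:hakimi} do not cover multigraphs. The results also fall short of Tutte's flow conjectures, the main problems behind~\cite{Jafari}. A three-flow in a five-regular graph corresponds to the list $\{0,2,3,5\}$, which is far outside the range treated here.

\section{The plank lemma}\label{sec:plank}

A \emph{fractional orientation} $x$ assigns to each edge $e=uv$ two nonnegative numbers $x_{e,u}$ and $x_{e,v}$ with sum one. Put $d_x^+(v)=\sum_{e\ni v}x_{e,v}$. For a vertex set $S$, let $d_x^+(S)$ be the sum of $x_{e,u}$ over the edges $e=uv$ with $u\in S$ and $v\notin S$. Orientations are the fractional orientations with values in $\{0,1\}$.

\begin{lemma}[Fractional avoidance]\label{lem:plank}
Let $x^0$ be a fractional orientation of a multigraph $G$, and let $0\le\alpha\le1$. For each vertex $v$, let $U_v$ be a union of finitely many open intervals whose lengths sum to at most $\alpha d_{x^0}^+(v)$. Then there is a fractional orientation $x$ such that
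\[
 |x_{e,v}-\tfrac12|\le\frac\alpha2\quad(v\in e\in E),
 \qquad d_x^+(v)\notin U_v\quad(v\in V).
\]
\end{lemma}

\begin{proof}
Write $o(v)=d_{x^0}^+(v)$ and fix $0<\rho<1$.

\emph{The weights.} Consider the vectors $t\in[0,\infty)^V$ with $t_v=0$ whenever $o(v)=0$, and put
\[
 f(t)=\sum_{uv\in E}\log(e^{t_u}+e^{t_v})-\rho\sum_v o(v)t_v.
\]
The term of an edge $e=uv$ is at least $\max\{t_u,t_v\}\ge x^0_{e,u}t_u+x^0_{e,v}t_v$. Hence $f(t)\ge(1-\rho)\sum_v o(v)t_v$, and $f$ attains its minimum. At a minimizer, set
\[
 \Theta_v=e^{t_v},\qquad w_e=\frac1{\Theta_u+\Theta_v}\quad(e=uv),
 \qquad w(v)=\sum_{e\ni v}w_e.
\]
If $o(v)>0$, the derivative of $f$ in $t_v$ is nonnegative at the minimizer. This reads
\begin{equation}\label{eq:weights}
 \Theta_v w(v)\ge\rho\,o(v),
\end{equation}
and the same inequality is trivial if $o(v)=0$.

\emph{The signs.} Index the nonempty intervals by $i$. Let interval $i$ belong to the vertex $v_i$ and have midpoint $c_i$ and length $l_i$. Then $o(v_i)>0$, so we may put $\theta_i=\rho l_i/w(v_i)$. For signs $s_i\in\{-1,1\}$, define
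\[
 \varphi(v)=\sum_{i:\,v_i=v}\theta_is_i,
 \qquad
 x_{e,u}=\frac12+\frac{w_e}2\bigl(\varphi(u)-\varphi(v)\bigr)\quad(e=uv).
\]
By~\eqref{eq:weights}, $|\varphi(v)|\le\rho\alpha\,o(v)/w(v)\le\alpha\Theta_v$ at every vertex that carries an interval. Therefore $|x_{e,u}-1/2|\le\alpha/2$ for every choice of signs. If $\mathcal L$ is the Laplacian matrix with edge weights $w_e$, then
\[
 d_x^+(v)=\tfrac12d(v)+\tfrac12(\mathcal L\varphi)(v).
\]
Choose the signs to maximize
\[
 \tfrac14\varphi^{\mathsf T}\mathcal L\varphi
 +\sum_i\theta_is_i\bigl(\tfrac12d(v_i)-c_i\bigr).
\]
Reversing $s_i$ adds $-2\theta_is_i$ to $\varphi(v_i)$ and changes this quantity by
\[
 -2\theta_is_i\bigl(d_x^+(v_i)-c_i\bigr)+\theta_i^2w(v_i).
\]
The change is not positive, so
\[
 |d_x^+(v_i)-c_i|\ge\frac{\theta_iw(v_i)}2=\frac{\rho l_i}2
 \qquad\text{for every }i.
\]
Let $\rho$ tend to one. A limit point of the resulting fractional orientations has the required properties.
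\end{proof}

\section{Two ways to obtain an orientation}\label{sec:tools}

We use the integrality theorem of Edmonds and Giles~\cite{EG} in the following form. Let $b$ be an integer function on the nonempty proper vertex sets of a digraph. Suppose that
\[
 b(S)+b(T)\ge b(S\cap T)+b(S\cup T)
\]
whenever $S$ and $T$ \emph{cross}, meaning that $S\cap T$, $S\setminus T$, $T\setminus S$ and $V\setminus(S\cup T)$ are all nonempty. Then the polytope of arc vectors $y$ with $0\le y\le1$ and
\begin{equation}\label{eq:EG}
 y(\text{arcs leaving }S)-y(\text{arcs entering }S)\le b(S)
 \qquad(\varnothing\ne S\subsetneq V)
\end{equation}
has integral vertices.

\begin{lemma}[Connected rounding; Frank~\cite{Frank}]\label{lem:round}
Let $k\ge0$ be an integer, and let $x$ be a fractional orientation of a multigraph with $d_x^+(S)\ge k$ for all nonempty proper vertex sets $S$. Then there is a $k$-arc-connected orientation $D$ with
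\[
 \lfloor d_x^+(v)\rfloor\le d_D^+(v)\le\lceil d_x^+(v)\rceil\qquad(v\in V).
\]
\end{lemma}

\begin{proof}
Fix a reference orientation $D_0$. Describe a fractional orientation $x'$ by the vector $y$ recording the fraction of each arc that is reversed. The left side of~\eqref{eq:EG} is then $d_{D_0}^+(S)-d_{x'}^+(S)$. Thus the cut conditions take the form~\eqref{eq:EG} with the submodular function $b(S)=d_{D_0}^+(S)-k$.

The lower and upper bounds at $v$ are integral inequalities of the same form for $\{v\}$ and $V\setminus\{v\}$. Impose them by lowering $b$ on these sets where necessary. Such a set crosses no other set, so the submodular inequalities for crossing pairs remain true. The resulting polytope contains the vector describing $x$, and hence contains an integral point.
\end{proof}

\begin{lemma}[Bipartite avoidance; Akbari et al.~\cite{ADEOS}]\label{lem:bipartite}
If a bipartite multigraph $B$ has an orientation with outdegree at least $|F(v)|$ at every vertex, then it has an $F$-avoiding orientation. In particular, $|F(v)|\le\deg_B(v)/2$ for all $v$ suffices.
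\end{lemma}

\begin{proof}
Let $y_e\in\{0,1\}$ indicate that $e$ is directed from the first vertex class to the second. The outdegree $\ell_v(y)$ of $v$ is $\sum_{e\ni v}y_e$ in the first class and $\deg_B(v)-\sum_{e\ni v}y_e$ in the second. The homogeneous part of highest degree in
\[
 \prod_v\prod_{a\in F(v)}\bigl(\ell_v(y)-a\bigr)
\]
is $\pm\prod_v(\sum_{e\ni v}y_e)^{|F(v)|}$. No cancellation occurs in its expansion. Choosing $|F(v)|$ outgoing edges at each vertex in the given orientation exhibits a squarefree monomial in it. By the Combinatorial Nullstellensatz~\cite{Alon}, a real polynomial with a squarefree monomial of maximum total degree is nonzero at some point of $\{0,1\}^{E(B)}$. That point is an $F$-avoiding orientation.

For the last assertion, Lemma~\ref{lem:round} with $k=0$ and $x\equiv1/2$ gives an orientation with outdegrees at least $\lfloor\deg_B(v)/2\rfloor$.
\end{proof}

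\section{Lists with few runs}\label{sec:runs}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Replace each run $\{a,\ldots,b\}$ of $F(v)$ by the open interval $(a-1,b+1)$, and let $U_v$ be the union. The lengths sum to $|F(v)|+r(v)$. If a real number is outside $U_v$, then its floor and ceiling are both outside $F(v)$.

For the first assertion, apply Lemma~\ref{lem:plank} with $\alpha=1$, taking $x^0$ to be constantly $1/2$ or to be the given orientation. Then apply Lemma~\ref{lem:round} with $k=0$. For the second, take $x^0\equiv1/2$ and $\alpha=1-2k/\lambda$. Every value of the resulting $x$ is at least $k/\lambda$. Hence $d_x^+(S)\ge k$ for every nonempty proper set $S$, and Lemma~\ref{lem:round} applies.
\end{proof}

For general lists we cannot afford the extra unit per run. We shall instead use
\begin{equation}\label{eq:W}
 W_v=\bigcup_{\text{runs }\{a,\ldots,b\}\text{ of }F(v)}(a-\tfrac12,\,b+\tfrac12).
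\end{equation}
These open intervals are disjoint and have total length $|F(v)|$. Every real number outside $W_v$ is within $1/2$ of an integer outside $F(v)$.

\section{The absorbing structure}\label{sec:links}

A \emph{flow} $g$ on a graph assigns real numbers $g_{e,u}=-g_{e,v}$ to each edge $e=uv$. Its \emph{net outflow} at $v$ is $\sum_{e\ni v}g_{e,v}$. The set $H$ in the next lemma will carry the directed connectivity; for $k=0$ it is empty.

\begin{lemma}[Absorbers and links]\label{lem:links}
There is an absolute constant $C_0$ with the following property. Let $0<\eta\le1/40$, let $\lambda\ge0$ be an integer, and let $G$ be a simple graph with $\delta\ge C_0(\lambda+1)^2\eta^{-5}$. Let $H$ be a set of edges, each with one end designated as its \emph{owner}, such that every vertex is the other end of at most $\lambda$ edges of $H$.

Then there are disjoint vertex sets $P_1,P_2$ and edge-disjoint paths of length two in $G-H$, called \emph{links}, each with one end in $P_1$ and the other in $P_2$, for which the following hold. Write $P=P_1\cup P_2$, and let $G'$ be $G$ with the edges of the links deleted.
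\begin{enumerate}
\item Every $u\in P$ is an end of at least $(1-12\eta)d(u)$ links.
\item Every $v\notin P$ is incident with at most $3\eta d(v)$ edges of links.
\item For every $b:V\setminus P\to[-\lambda-1,\lambda+1]$, there is a flow $g$ on $G'$ with all values at most $\eta$ in absolute value and with net outflow $b(v)$ at every $v\notin P$.
\end{enumerate}
\end{lemma}

The middle vertex of a link is allowed to belong to $P$. The rest of this section proves the lemma. Put $K=(6/\eta)^4$. For sufficiently large $C_0$ we have
\begin{equation}\label{eq:large}
 \delta^{1/4}\ge\frac{12}\eta,\qquad
 \lambda\le\frac{\eta\delta}6,\qquad
 \eta^3\delta^{3/4}\ge12(\lambda+1),
\end{equation}
and also
\begin{equation}\label{eq:tail}
 Kz\exp\bigl(-\eta^3z^{3/4}/6\bigr)\le\frac{\eta^3}{48}
 \qquad(z\ge\delta).
\end{equation}
To check~\eqref{eq:tail}, note that $\eta^{-1}\le z^{1/5}$. Its left side divided by $\eta^3$ is therefore at most $6^4z^{12/5}\exp(-z^{3/20}/6)$, which is at most $1/48$ once $z\ge C_0$.

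\subsection{Candidates and stations}

An edge $uv$ of $G-H$ is \emph{steep at $u$} if $d(u)>Kd(v)$. It is \emph{level} if it is steep at neither end. Give each vertex $v$ two formal \emph{stations}, $v^0$ and $v^1$. For an edge $uv$ of $G-H$, say that $u$ \emph{reports} to $v^0$ along $uv$ if the edge is level, and to $v^1$ if the edge is steep at $v$. Thus $u$ reports along every incident edge of $G-H$ that is not steep at $u$. Whenever $u$ reports to a station at $v$, we have $d(u)\le Kd(v)$.

Initially every vertex is a \emph{candidate} and every station is present. Perform the following deletions, one at a time, for as long as possible.
\begin{itemize}
\item Delete a station at $v$ if fewer than $d(v)^{3/4}$ remaining candidates report to it.
\item Remove $u$ from the candidates if it reports to fewer than $(1-4\eta)d(u)$ remaining stations.
\end{itemize}
The graph itself is not changed. Let $X$ be the final set of candidates, and call a station \emph{surviving} if it was not deleted. For a surviving station $\sigma$ at $v$, let $n(\sigma)$ count the vertices of $X$ reporting to it. Then
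\begin{equation}\label{eq:station}
 n(\sigma)\ge d(v)^{3/4}\ge\delta^{3/4}.
\end{equation}

We now give each vertex $u$ a set $R(u)$ of at least $\eta d(u)$ incident edges. Suppose first that $u\notin X$. When $u$ was removed, more than $4\eta d(u)$ of its edges were in $H$, were steep at $u$, or led to a station already deleted. At most $\lambda\le\eta d(u)$ of its edges in $H$ are not owned by $u$. So one of the following sets has at least $\eta d(u)$ edges, and we take it as $R(u)$:
\begin{itemize}
\item[(a)] the edges of $H$ owned by $u$;
\item[(b)] the edges steep at $u$;
\item[(c)] the edges along which $u$ reports to a station deleted before $u$ was removed.
\end{itemize}
For $u\in X$, take as $R(u)$
\begin{itemize}
\item[(d)] the edges along which $u$ reports to a surviving station.
\end{itemize}
This last set has at least $(1-4\eta)d(u)$ edges.

Consider a deleted station at $v$. Fewer than $d(v)^{3/4}$ candidates reported to it at the moment of its deletion. Consequently it receives fewer than $d(v)^{3/4}$ edges from sets of type (c), and fewer than $d(v)^{3/4}$ vertices of $X$ report to it.

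\subsection{Choosing the absorbers}

Independently put each vertex of $X$ in $P_1$ with probability $\eta$, in $P_2$ with probability $\eta$, and otherwise in neither. Let $n_i(\sigma)$ count the vertices of $P_i$ reporting to $\sigma$. We claim that, with positive probability,
\begin{equation}\label{eq:balanced}
 (1-\eta)\eta\,n(\sigma)\le n_i(\sigma)\le(1+\eta)\eta\,n(\sigma)
\end{equation}
for $i=1,2$ and for every surviving station $\sigma$.

By Chernoff's inequality, the event $A_\sigma$ that~\eqref{eq:balanced} fails at $\sigma$ has probability at most $4\exp(-\eta^3n(\sigma)/3)$. Put $y_\sigma=\exp(-\eta^3n(\sigma)/6)$, which is below $1/2$ by~\eqref{eq:large}. Fix $u\in X$ and let $z=\max\{\delta,d(u)/K\}$. The vertex $u$ reports to at most $d(u)\le Kz$ stations, all at vertices of degree at least $z$. By~\eqref{eq:station} and~\eqref{eq:tail}, the sum of $y_\tau$ over the surviving stations $\tau$ to which $u$ reports is at most $\eta^3/48$.

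The event $A_\sigma$ depends on the choices of $n(\sigma)$ vertices. Write $\tau\sim\sigma$ if $A_\tau$ also depends on one of them. Since $1-y\ge e^{-2y}$ for $0\le y\le1/2$,
\[
 y_\sigma\prod_{\tau\sim\sigma}(1-y_\tau)
 \ge\exp\Bigl(-\frac{5\eta^3n(\sigma)}{24}\Bigr)
 \ge4\exp\Bigl(-\frac{\eta^3n(\sigma)}3\Bigr)
 \ge\Pr(A_\sigma).
\]
The middle inequality uses $\eta^3n(\sigma)\ge12>8\log4$. This is the hypothesis of the general Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS}, so the claim follows. Fix a choice satisfying~\eqref{eq:balanced}.

Each neighbour of $v$ reports to at most one station at $v$. Counting surviving and deleted stations separately gives
\begin{equation}\label{eq:few}
 \#\{u\in P:u\text{ reports to a station at }v\}
 \le2(1+\eta)\eta\,d(v)+2d(v)^{3/4}\le3\eta\,d(v).
\end{equation}

\subsection{Forming the links}

Call a surviving station \emph{open} unless it is $v^0$ for some $v\in P$. An \emph{access edge} is an edge along which a vertex of $P$ reports to an open station. No edge is an access edge in both directions. Indeed, it would then be level with both ends in $P$, and neither of the two stations would be open.

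Let $u\in P$. If $u$ reports to a surviving station $v^0$ that is not open, then $v\in P$ and $v$ reports to $u^0$. By~\eqref{eq:few}, there are at most $3\eta d(u)$ such vertices $v$. Hence $u$ reports along at least $(1-7\eta)d(u)$ access edges.

For each open station, set $q(\sigma)=\lfloor(1-2\eta)\eta\,n(\sigma)\rfloor$. Give the access edge from a vertex of $P_i$ to $\sigma$ the weight $q(\sigma)/n_i(\sigma)$. Since $\eta^2n(\sigma)\ge1$, inequality~\eqref{eq:balanced} gives
\[
 1\ge\frac{q(\sigma)}{n_i(\sigma)}\ge\frac{1-3\eta}{1+\eta}\ge1-4\eta.
\]
Regard the access edges as a bipartite graph between $P$ and the pairs $(\sigma,i)$. Its incidence matrix is totally unimodular. We may therefore select exactly $q(\sigma)$ edges at each pair $(\sigma,i)$, while every $u\in P$ keeps at least the integer part of its total weight. That number is at least
\[
 (1-4\eta)(1-7\eta)d(u)-1\ge(1-12\eta)d(u).
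\]
At each open station, pair the selected edges from $P_1$ with those from $P_2$. The pairs are the links, and assertion (1) holds. A link edge at a vertex $v\notin P$ is an access edge to a station at $v$, so~\eqref{eq:few} gives assertion (2).

Call the unselected access edges \emph{spare}. They belong to $G'$. By~\eqref{eq:balanced}, the number of spare edges at an open station $\sigma$ satisfies
\begin{equation}\label{eq:spare}
 n_1(\sigma)+n_2(\sigma)-2q(\sigma)\ge2\eta^2n(\sigma).
\end{equation}

\subsection{Routing the errors}

Call a vertex outside $P$ an \emph{outlet} if it carries a surviving station, and a \emph{transit vertex} otherwise. The surviving stations of an outlet are open. A transit vertex is incident with no link edge, so its set $R(w)$ lies in $G'$.

Let each transit vertex $w$ send a real amount $L(w)$, divided equally among the edges of $R(w)$. Net outflow $b$ at the transit vertices is the linear system $L=b+TL$, where $(TL)(v)$ is the total amount received by $v$ from transit vertices. Use the norm
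\[
 \|L\|=\max_w\frac{|L(w)|}{d(w)^{3/4}}.
\]
The amount sent along one edge of $R(w)$ has absolute value at most
\begin{equation}\label{eq:edge}
 \frac{\|L\|\,d(w)^{-1/4}}\eta\le\frac{\|L\|\,\delta^{-1/4}}\eta\le\frac{\|L\|}{12}.
\end{equation}

Fix any $v\notin P$. We bound, in absolute value, what it receives from sets of the first three types.
\begin{itemize}
\item[(a)] There are at most $\lambda\le\eta\delta/6$ such edges. Together they carry at most $\|L\|\delta^{3/4}/6$.
\item[(b)] There are at most $d(v)$ such edges, and each sender has degree greater than $Kd(v)$. Together they carry at most $\|L\|d(v)^{3/4}K^{-1/4}/\eta=\|L\|d(v)^{3/4}/6$.
\item[(c)] There are at most $2d(v)^{3/4}$ such edges. Together they carry at most $\|L\|d(v)^{3/4}/6$.
\end{itemize}
The three types therefore contribute at most $\|L\|d(v)^{3/4}/2$. Edges of type (d) end at vertices with a surviving station, so a transit vertex receives none of them. Thus $\|TL\|\le\|L\|/2$, and the system has a solution with
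\[
 \|L\|\le\rho_0:=2(\lambda+1)\delta^{-3/4}\le\frac{\eta^3}2.
\]

Now let $v$ be an outlet. Choose a surviving station $\sigma$ at $v$ with $n=n(\sigma)$ largest, so that $n\ge d(v)^{3/4}$. The vertex $v$ receives along at most $2n$ edges of type (d). The sum of $b(v)$ and everything received by $v$ has absolute value at most
\[
 (\lambda+1)+\frac{\rho_0d(v)^{3/4}}2+\frac{2n\rho_0}{12}\le2\rho_0n.
\]
Send this sum to $P$, divided equally among the spare edges of $\sigma$. By~\eqref{eq:spare}, each carries at most $\rho_0/\eta^2\le\eta/2$.

Vertices of $P$ send nothing. Every edge is used at most once from each end, each time for an amount of absolute value at most $\eta/2$. Adding these contributions gives the flow in assertion (3), and Lemma~\ref{lem:links} is proved.\hfill$\square$

\section{From fractional avoidance to an orientation}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
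Put $\eta=\varepsilon/20$, so that $\eta<1/40$.

\emph{A sparse certificate.} If $k=0$, set $\lambda=0$ and $H=\varnothing$. If $k\ge1$, replace $\lambda$ by $\min\{\lambda,4k\}$. This leaves $\gamma$ unchanged and gives $(1-\gamma)/2=k/\lambda$. Let $H$ be the union of $\lambda$ forests, each maximal among the edges not used by its predecessors, as in~\cite{NI}. A cut either lies wholly in $H$ or meets all $\lambda$ forests, so every nontrivial cut contains at least $\lambda$ edges of $H$. Root the trees of each forest, and let the parent own each edge. Every vertex is then the non-owning end of at most $\lambda$ edges. Write $h(v)$ for the number of edges owned by $v$.

For sufficiently large $C$, Lemma~\ref{lem:links} applies. Let $P$ and $G'$ be as in that lemma, and put $G''=G'-H$. Let $m(v)$ count the links with middle vertex $v$. Every link will be oriented as a directed path, so these links will contribute exactly $m(v)$ to the outdegree of $v$.

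\emph{Fractional outdegrees.} Set $\beta=(1-\gamma)/2+\eta$, which is less than $1/2$. Fix $v\notin P$, and abbreviate $d(v)$ and $h(v)$ to $d$ and $h$. The edges owned by $v$ will contribute an amount in
\[
 I_v=[\beta h,(1-\beta)h],
\]
an interval of length $(\gamma-2\eta)h$. With $W_v$ as in~\eqref{eq:W}, define
\[
 U_v=\{y\in\R:\ m(v)+y+I_v\subseteq W_v\}.
\]
Each component of $W_v$ that is longer than $I_v$ gives one open interval of $U_v$, shorter than that component by the length of $I_v$. So either $U_v$ is empty or its total length is at most
\[
 |F(v)|-(\gamma-2\eta)h
 \le\gamma(d-h)-\varepsilon d+2\eta h
 \le\frac{d-h}2-18\eta d.
\]
On the other hand, assertion (2) of Lemma~\ref{lem:links} gives $\deg_{G''}(v)\ge d-h-\lambda-3\eta d\ge d-h-4\eta d$. Hence
\[
 (1-2\eta)\frac{\deg_{G''}(v)}2\ge\frac{d-h}2-3\eta d.
\]
Put $U_v=\varnothing$ for $v\in P$. Lemma~\ref{lem:plank}, applied to $G''$ with $x^0\equiv1/2$ and $\alpha=1-2\eta$, gives a fractional orientation $x$ with values in $[\eta,1-\eta]$ and outdegrees $y(v)\notin U_v$. For each $v\notin P$, we can therefore choose $z(v)\in I_v$ and an integer $a(v)\notin F(v)$ with
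\begin{equation}\label{eq:near}
 |m(v)+y(v)+z(v)-a(v)|\le\tfrac12.
\end{equation}

Extend $x$ to $G'$ as follows. If $e\in H$ has owner $v\notin P$, set $x_{e,v}=z(v)/h(v)$. If its owner is in $P$, give both ends the value $1/2$. All values on $H$ lie in $[\beta,1-\beta]$.

\emph{Exact outdegrees outside $P$.} For $v\notin P$, put $b(v)=a(v)-m(v)-d_x^+(v)$, with the outdegree now taken in $G'$. It differs from $y(v)+z(v)$ only by the contribution of at most $\lambda$ edges of $H$ not owned by $v$. Thus~\eqref{eq:near} gives $|b(v)|\le\lambda+1$. Take the flow $g$ from assertion (3) of Lemma~\ref{lem:links}, and set $x'=x+g$. This is a fractional orientation of $G'$ with
\[
 d_{x'}^+(v)=a(v)-m(v)\qquad(v\notin P).
\]
If $k\ge1$, its values on $H$ are at least $\beta-\eta=k/\lambda$. Every nonempty proper vertex set $S$ therefore has $d_{x'}^+(S)\ge k$. Lemma~\ref{lem:round} gives a $k$-arc-connected orientation $D'$ of $G'$ with $d_{D'}^+(v)=a(v)-m(v)$ for all $v\notin P$.

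\emph{The absorbers.} Replace each link by an edge joining its ends. This gives a bipartite multigraph $B$ with classes $P_1,P_2$. For $u\in P$, shift $F(u)$ down by $d_{D'}^+(u)+m(u)$. Assertion (1) of Lemma~\ref{lem:links} gives
\[
 |F(u)|\le(\tfrac12-20\eta)d(u)\le\tfrac12\deg_B(u).
\]
By Lemma~\ref{lem:bipartite}, some orientation of $B$ avoids the shifted lists. Direct each link as a path in the direction of its edge of $B$, and add these arcs to $D'$. A vertex $v\notin P$ now has outdegree $a(v)$, and every vertex of $P$ avoids its list. Adding arcs preserves $k$-arc-connectivity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Add a clique of order $\lceil C\varepsilon^{-5}\rceil+1$ whose vertices have empty lists. Join it completely to the vertices of $G$ of degree less than $C\varepsilon^{-5}$. Apply Theorem~\ref{thm:main} with $k=0$, and restrict the orientation to $G$. No vertex with a nonempty list received a new edge.
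\end{proof}

\section{Unequal lists}\label{sec:hakimi}

A vertex may now forbid much more than half of its possible outdegrees, so links no longer give an absorber enough freedom. We use edges joining absorbers directly. These inherit the proportions of $D_0$. The remaining edges at an absorber place its outdegree in a short range containing few forbidden values.

\begin{proof}[Proof of Theorem~\ref{thm:hakimi}]
Put $\eta=\varepsilon/25$, and write $N(v)$ and $N^+(v)$ for the neighbours of $v$ and its outneighbours in $D_0$. Put each vertex independently in $P_1$ with probability $\eta$, in $P_2$ with probability $\eta$, and otherwise in $Q$. We require
\begin{equation}\label{eq:sample}
 \bigl||N\cap P_i|-\eta|N|\bigr|\le\eta^2d(v)
 \qquad\bigl(i=1,2,\ \ N\in\{N(v),N^+(v)\}\bigr).
\end{equation}
By Hoeffding's inequality, this fails at a given vertex with probability at most $8\exp(-2\eta^4\delta)$. Each such event shares variables with at most $\Delta^2$ others. For sufficiently large $C'$, the symmetric local lemma gives a partition satisfying~\eqref{eq:sample} everywhere, and we also have $\delta\ge\eta^{-3}$.

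Put $P=P_1\cup P_2$. Every vertex $v$ has between $\eta d(v)$ and $3\eta d(v)$ neighbours in $P$. Let $B$ be the bipartite graph of edges between $P_1$ and $P_2$. Orient the edges inside $P_1$ and inside $P_2$ arbitrarily, and let $o(u)$ be the resulting outdegree of $u\in P$.

\emph{Choosing a range for each absorber.} Fix $u\in P$, write $d=d(u)$, and let $s\ge(1-3\eta)d$ count its neighbours in $Q$. For $y\in[\eta s,(1-\eta)s]$, consider the interval
\[
 J(y)=\bigl[o(u)+y-\eta^2d,\ o(u)+y+(\eta+2\eta^2)d\bigr].
\]
It has length $(\eta+3\eta^2)d$, and $y$ ranges over an interval of length at least $(1-5\eta)d$. Averaging over $y$ gives a value $y(u)$ with
\begin{equation}\label{eq:window}
 |F(u)\cap J(y(u))|
 \le\eta\,\frac{1+3\eta}{1-5\eta}\,|F(u)|
 \le\eta(1+10\eta)|F(u)|
 \le\eta\,d_{D_0}^+(u)-\eta^2d.
\end{equation}
Here we used $\eta\le1/25$ and $|F(u)|\le d_{D_0}^+(u)-25\eta d$. Set $x_{e,u}=y(u)/s\in[\eta,1-\eta]$ on each edge $e$ from $u$ to $Q$.

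\emph{Exact outdegrees in $Q$.} Let $c(v)$ be the fractional outdegree of $v\in Q$ on its edges to $P$. The restriction of $D_0$ to $G[Q]$ has outdegree at least $d_{D_0}^+(v)-3\eta d(v)\ge|F(v)|$. Apply Lemma~\ref{lem:plank} to $G[Q]$ with this restriction, with $\alpha=1$, and with $U_v=W_v-c(v)$. The total fractional outdegree of each $v\in Q$ is then within $1/2$ of an integer $a(v)\notin F(v)$.

Make it equal to $a(v)$ by spreading the difference equally over the edges from $v$ to $P$. Each value changes by at most $1/(2\eta\delta)\le\eta^2/2$, so all values remain in $[0,1]$. Apply Lemma~\ref{lem:round} with $k=0$ to the edges having an end in $Q$. Every $v\in Q$ obtains outdegree $a(v)$. Every $u\in P$ obtains an outdegree $y'(u)$ on these edges with
\[
 |y'(u)-y(u)|\le\tfrac12\eta^2d(u)+1\le\eta^2d(u).
\]

\emph{The absorbers.} By~\eqref{eq:sample}, $\deg_B(u)\le(\eta+\eta^2)d(u)$. However $B$ is oriented, the final outdegree of $u$ lies in $J(y(u))$. It therefore suffices to avoid in $B$ the set $F(u)\cap J(y(u))$, shifted down by $o(u)+y'(u)$. By~\eqref{eq:sample} and~\eqref{eq:window}, the size of this set is at most the outdegree of $u$ in the restriction of $D_0$ to $B$. Lemma~\ref{lem:bipartite} completes the orientation.
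\end{proof}

\section{Sharpness}\label{sec:sharp}

Two different obstructions account for the two terms in $\gamma$. The first is the standard example for the half-degree conjecture~\cite{ADEOS}.

\begin{proposition}\label{prop:sharp}
For $k$, $\lambda$ and $\gamma$ as in Theorem~\ref{thm:main}, there are simple graphs of arbitrarily large minimum degree, $\lambda$-edge-connected when $k\ge1$, with lists satisfying $|F(v)|\le\gamma d(v)+1$ and with no $k$-arc-connected $F$-avoiding orientation.
\end{proposition}

\begin{proof}
Suppose first that $\gamma=1/2$. Take $K_{2t+1}$ with $t$ large, and forbid $\{t,\ldots,2t-1\}$ at every vertex. At most one vertex can have outdegree $2t$. In an avoiding orientation all the others would have outdegree at most $t-1$. The outdegrees would then sum to at most $2t+2t(t-1)=2t^2$, although there are $t(2t+1)$ edges.

Now suppose that $\gamma=1-2k/\lambda$. Take $N>\lambda$ disjoint copies of $K_{N+1}$, and join a new vertex $v$ to $\lambda$ vertices of each copy. This graph is $\lambda$-edge-connected and has minimum degree $N$. In a $k$-arc-connected orientation, at least $k$ edges go from $v$ to each copy and at least $k$ return. Hence
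\[
 kN\le d^+(v)\le(\lambda-k)N.
\]
Forbid these $(\lambda-2k)N+1=\gamma d(v)+1$ values at $v$, and nothing elsewhere.
\end{proof}

The complete graph in this proof has an orientation with outdegree $t=|F(v)|$ at every vertex. So the term $r(v)$ in the first part of Theorem~\ref{thm:runs} cannot be omitted, even when every list is a single run.

\end{document}
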